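\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathop{\rm Irr}\nolimits}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ov}{\overline}

\begin{document}

\title[The least degree of a $p$-vanishing character]{On the least degree of a character of a Chevalley group vanishing at the non-semisimple elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite Chevalley group in characteristic $p$. We consider the characters of $G$ that vanish at the non-semisimple elements and are not multiples of the Steinberg character. We find the least degree of such a character for every $G$ of BN-pair rank at least $9$, for $SL(n,q)$ with $n\geq 6$, and for $E_6(q)$. This yields lower bounds for the dimensions of projective indecomposable modules.
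\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Chevalley group in defining characteristic $p$, that is, the group of fixed points of a Frobenius map on a simple simply connected algebraic group. A complex character $\chi$ of $G$ is {\it $p$-vanishing} if it is zero at all elements of order divisible by $p$. Then $c_\chi=\chi(1)/|G|_p$ is an integer. The characters of projective modules in characteristic $p$ are $p$-vanishing, and the Steinberg character $St$ is an example with $c_\chi=1$. We ask how far one has to go to find the next example. So let $c(G)$ be the least value of $c_\chi$ over the $p$-vanishing characters that are not multiples of $St$.

Earlier work decides when $c(G)=1$. Pellegrini and Zalesski \cite{PZ} proved that $c(G)\geq 2$ apart from some groups of small rank. They left open the types $B_3$, $B_4$, $B_5$, $D_4$ and $D_5$, which were settled by Malle and Zalesski \cite{MZ}. More is known for projective modules. Following Ballard \cite{Ba} and Malle and Weigel \cite{MW}, Zalesski \cite{Z} showed that a projective indecomposable module other than the Steinberg one has dimension at least $\ell\,|G|_p$ for $G$ of type $A_\ell$, $\ell>3$, or $E_\ell$. He conjectured the bound $(\ell-1)|G|_p$ for the classical groups of rank $\ell$. His argument uses that the trivial character occurs in only one projective indecomposable character, and occurs there once. This has no counterpart for $p$-vanishing characters. We know of no earlier lower bound for $c(G)$ that grows with the rank.

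Our main result gives the exact value.

\begin{theo}\label{main}
Let $q$ be any power of $p$.
\begin{itemize}
\item[(1)] $c(SL(n,q))=n-1$ for $n\geq 6$.
\item[(2)] $c(E_6(q))=26$.
\item[(3)] Let $G$ be of BN-pair rank at least $9$. If $G=SU(n,q)$ then $c(G)=n$. If $G$ is $Sp(2n,q)$, $Spin^{\pm}(2n,q)$, or $Spin(2n+1,q)$ with $q$ odd, then $c(G)=2n-1$, except that $c(Spin(2n+1,3))=2n$.
\end{itemize}
\end{theo}

Thus $c(G)$ is known for all but finitely many Lie types. The range in (1) is best possible, since $c(SL(5,q))=1$ when $3$ divides $q+1$ \cite{PZ}. The lower bounds pass to the simple group $G/Z(G)$. Except for the unitary groups, our extremal characters are trivial on $Z(G)$, so the values for $G/Z(G)$ are the same.

We have not determined $c(G)$ for the remaining types. For some of them we obtain the following bounds, which we do not claim to be sharp.

\begin{theo}\label{rest}
If $G$ is a classical group of BN-pair rank $\ell\geq 6$ then $c(G)\geq \ell-1$. If $G=E_7(q)$ or $E_8(q)$ then $c(G)\geq 26$.
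\end{theo}

The next statement is immediate from the definition of $c(G)$. Combined with the theorems above it strengthens \cite[Corollary 1.3]{PZ}.

\begin{corol}
Let $\Psi,\Phi$ be characters of projective modules of $G$ such that $\Psi-\Phi$ is a character. Then $\Psi-\Phi$ is a multiple of $St$ or has degree at least $c(G)|G|_p$. In particular, a projective indecomposable module other than the Steinberg one has dimension at least $c(G)|G|_p$.
\end{corol}

This proves Zalesski's conjecture, with the rank read as the BN-pair rank, for $\ell\geq 6$. For the groups in Theorem \ref{main} with $q=2$ the last bound is attained (Corollary \ref{upper}).

As in \cite{MW,Z,PZ}, we use the Harish-Chandra restriction, the orbits of the Weyl group on the characters of a split torus, and the small representations of the Weyl group. The further information comes from the non-split tori. We divide $\chi$ by $St$, an idea that goes back to Lusztig \cite{L}, and expand $\chi$ in Deligne-Lusztig characters, as Hiss and Zalesski \cite{HZ} did for the Weil-Steinberg character. The Jordan decomposition then gives sign conditions on the Fourier coefficients of $\chi/St$ on each torus. Comparing two tori along their intersection forces many of these coefficients to vanish. We do this for $SL(4,q)$ and $SL(6,q)$ in Section \ref{sl}, and for six classical groups of small rank in Section \ref{small}. No machine computation is needed.

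\begin{notation}
Characters may be reducible or zero. We write $H={\bf H}^{Fr}$ for a finite reductive group, $T$ for its maximally split torus and $W$ for the Weyl group of its BN-pair. A {\it torus} of $H$ is the group of rational points of an $Fr$-stable maximal torus. A {\it Levi subgroup} $L$ is one of a rational parabolic subgroup, and $L'=[{\bf L},{\bf L}]^{Fr}$. The Harish-Chandra restriction of $\chi$ is $\ov\chi_L$, and its restriction to $L'$ is $\ov\chi_{L'}$. The reflection character of $S_n$, of degree $n-1$, is $\rho$.

We put $E=F_{q^2}^\times$, and $C$ is its subgroup of order $q+1$. The group $A=\Irr C$ is written additively. For $x\in A$ we denote by $[x]$ the function $t\mapsto x(t)+x(t)^{-1}$ on $C$.
\end{notation}

\section{The Steinberg quotient and the Harish-Chandra restriction}

Let $\chi$ be a $p$-vanishing character of $H$. As $St$ is non-zero exactly at the semisimple elements, $\chi=St\cdot\phi$ for a unique class function $\phi$ on the semisimple elements. We call $\phi$ the {\it quotient} of $\chi$. Note that $\phi(1)=c_\chi$. The next lemma is essentially contained in \cite{PZ,MZ}.

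\begin{lemma}\label{hc}
\begin{itemize}
\item[(1)] The characters $\ov\chi_L$ and $\ov\chi_{L'}$ are $p$-vanishing, and their quotients are the restrictions of $\phi$. In particular, $\phi|_T=\ov\chi_T$ is a $W$-invariant character of degree $c_\chi$.
\item[(2)] The isotypic components of $\chi$ for a central subgroup are $p$-vanishing. If $H=H_1\times H_2$ and $\chi=\sum_{\eta\in\Irr H_1}\eta\otimes\chi_\eta$, then every $\chi_\eta$ is $p$-vanishing.
\item[(3)] If $\chi$ is not a multiple of $St$, it has a principal series constituent other than $St$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) see \cite[12.18]{DM}. Statement (2) follows from the linear independence of irreducible characters. If $St$ is the only possible principal series constituent, then $(\chi,St)=\ov\chi_T(1)=c_\chi$, and comparing degrees gives (3).
\end{proof}

It follows that a central subgroup of $L$ acts in $\ov\chi_L$ only through restrictions of constituents of $\phi|_T$.

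Let $\xi_\lam$, $\lam\in\Irr W$, be the constituents of the permutation character on the cosets of a Borel subgroup, labelled so that $\xi_{\sgn}=St$. Set
$$\pi=\sum_{\lam\in\Irr W}(\chi,\xi_\lam)\,\lam\cdot\sgn .$$
So $St$ contributes the trivial character to $\pi$, and $1_H$ contributes $\sgn$. We have $\pi(1)=(\phi|_T,1)$, and replacing $\chi$ by $\ov\chi_L$ replaces $\pi$ by its restriction to the Weyl group of $L$ \cite[70.24]{CR}.

We call $\chi$ {\it flat} if it is $p$-vanishing and $\phi|_T$ is constant. In this case $\pi(1)=c_\chi$, and $\ov\chi_{L'}$ is flat and corresponds to the restriction of $\pi$. By Lemma \ref{hc}(3), a flat character is a multiple of $St$ exactly when $\pi$ is a multiple of $1_W$.

\section{Deligne-Lusztig characters}

\subsection{Sign conditions}
For a torus $S$ of $H$ and $\theta\in\Irr S$ put $m(S,\theta)=(\phi|_S,\theta)$. By \cite[Ch.~12]{DM},
\begin{equation}\label{unif}
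m(S,\theta)=\ep_H\ep_S\,(\chi,R_S^H(\theta)),\qquad
\chi=\frac1{|{\bf W}|}\sum_{w\in{\bf W}}\ep_H\ep_{S_w}R_{S_w}^H(\phi|_{S_w}),
\end{equation}
where ${\bf W}$ is the Weyl group of ${\bf H}$. So $m(S,\theta)$ is an integer and $\chi$ is uniform. These numbers are the same for $\chi$ and for $\ov\chi_L$ if $S\subseteq L$.

Let $s$ be a semisimple element of the dual group $H^*$. Let ${\bf H}_s$ be its connected centralizer, with Weyl group ${\bf W}_s$ and group of rational points $H_s$. A torus $S^*$ of $H_s$ defines a pair $(S,\theta)$ dual to $(S^*,s)$, and we put $f_s(S^*)=m(S,\theta)$. We also view $f_s$ as a function on ${\bf W}_s$. We write $f=f_1$, so that $f(S)$ is the mean value of $\phi$ on $S$. Set
$$\psi_s=\frac1{|{\bf W}_s|}\sum_{w\in{\bf W}_s}f_s(w)\,\ep_{H_s}\ep_{S^*_w}R^{H_s}_{S_w^*}(1).$$
These definitions make sense for every class function $\chi=St\cdot\phi$.

\begin{lemma}\label{pos}
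If $\chi$ is a character then so is every $\psi_s$. Conversely, if all $\psi_s$ are non-negative combinations of irreducible characters, then so is $\chi$.
\end{lemma}

\begin{proof}
Take a regular embedding $H\subseteq\tilde H$ and let $\tilde\chi$ be induced from $\chi$. Then $\tilde\chi$ is $p$-vanishing, hence uniform, and $\tilde\chi|_H=|\tilde H:H|\chi$. By Frobenius reciprocity its numbers $m(\tilde S,\tilde\theta)$ equal $m(S,\tilde\theta|_S)$. The element $s$ lifts to $\tilde s\in\tilde H^*$, whose centralizer is connected and maps onto ${\bf H}_s$ with central kernel. The Jordan decomposition \cite[13.23]{DM} is a bijection from the Lusztig series of $\tilde s$ to the unipotent characters of $H_s$ that preserves the signed multiplicities in Deligne-Lusztig characters. So it takes the component of $\tilde\chi$ in this series to $\psi_s$.
\end{proof}

We say that $\theta$ is {\it non-singular} if ${\bf H}_s$ is a torus.

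\begin{corol}\label{sign}
Let $\chi$ be a $p$-vanishing character.
\begin{itemize}
\item[(1)] If $\theta$ is non-singular then $m(S,\theta)\geq0$.
\item[(2)] Suppose that all components of $H_s$ have untwisted type $A$, over $F_q$ or extensions of it. Then $f_s$ is a character of the corresponding product of symmetric groups, and its degree is its value at the maximally split torus. For $s=1$ this character is $\pi$.
\item[(3)] If $f_s$ vanishes at all tori of a Levi subgroup $M$ of $H_s$, then the Harish-Chandra restriction of $\psi_s$ to $M$ is zero.
\item[(4)] Let $H_s$ be of type $B_2$. If $f_s$ takes the same value at $1$, at $-1$ and at some reflection, then it is constant.
\end{itemize}
\end{corol}

\begin{proof}
In type $A$ the unipotent characters are the almost characters, which gives (1) and (2). In (3) the restriction is a character orthogonal to all Deligne-Lusztig characters, so it has degree $0$. In (4) write $f_s=a+a'\sgn+b\lam+b'\lam'+b''\lam''$, where $\lam(1)=2$ and $\lam',\lam''$ are the other two linear characters. By the Fourier matrix of type $B_2$ \cite[13.6]{Ca}, the multiplicities in $\psi_s$ are $a$, $a'$ and the four numbers $(b\pm b'\pm b'')/2$. Since $4b=f_s(1)-f_s(-1)=0$, we get $b'=b''=0$, and then $a'=0$.
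\end{proof}

If $H$ has type ${}^2A_{N-1}$, we label its tori by the partitions of $N$, a part $i$ standing for a cyclic factor of order $q^i-(-1)^i$ in $U(N,q)$.

\begin{lemma}\label{un}
Let $H$ be of type ${}^2A_{N-1}$ with $N=4$ or $5$.
\begin{itemize}
\item[(1)] $f(2,2,1^{N-4})\geq f(2,1^{N-2})$. If both numbers equal $f(1^N)$, then $f$ is constant.
\item[(2)] Let $N=4$ and $f(1^4)=f(2,1,1)$. Put $2d=f(2,2)-f(2,1,1)$ and $2e=f(2,2)-f(4)$. Then $d$ is even and $d/2\leq e\leq 3d/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The unipotent characters of a unitary group are almost characters up to sign. This gives $f=\sum_\lam(-1)^{n(\lam)}a_\lam\zeta^\lam$ with integers $a_\lam\geq0$, where $\zeta^\lam\in\Irr S_N$ and $n(\lam)=\sum(i-1)\lam_i$. In the difference $f(2,2,1^{N-4})-f(2,1^{N-2})$ each $a_\lam$ has coefficient $2$, except that the coefficient is $0$ for $\lam=(N)$, $(2,1,1)$ and $(3,2)$. The characters $\zeta^{(2,1,1)}$ and $\zeta^{(3,2)}$ distinguish a transposition from the identity. This proves (1).

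In (2) write $f=a_0-a_1\zeta^{(3,1)}+a_2\zeta^{(2,2)}-a_3\zeta^{(2,1,1)}+a_4\sgn$. Then $d=a_1+a_2+a_4$ and $e=a_2+a_3+a_4$. The hypothesis reads $a_2+a_4=a_1+2a_3$. Hence $d=2(a_1+a_3)$ and $e=a_1+3a_3$.
\end{proof}

\subsection{Characters of small degree}
Let $G$ be a Chevalley group, untwisted or of type ${}^2D_n$. Let $X$ be its weight lattice, on which $Fr$ acts as $q\gamma$ with $\gamma$ a graph automorphism.

\begin{propo}\label{exist}
Let $\Omega\subset X$ be a $\gamma$-stable ${\bf W}$-orbit. Suppose that $|\langle\mu,\alpha^\vee\rangle|\leq1$ for all $\mu\in\Omega$ and all roots $\alpha$, or that $|\langle\mu,\alpha^\vee\rangle|\leq2$ and $q\geq4$. Let $\phi$ be the generalized Brauer character with formal character $\sum_{\mu\in\Omega}e^{(q-1)\mu}$. Then $St\cdot\phi-St$ is a character.
\end{propo}

\begin{proof}
Clearly $St\cdot\phi$ is a generalized character. Label the tori by $w\in{\bf W}\gamma$, so that $\Irr S_w=X/(qw-1)X$. View $s$ as a coset of $X$ in $X\otimes\mathbb Q$. Then $f_s(w)$ is the number of $y\in s$ such that $(qw-1)y=(q-1)\mu$ for some $\mu\in\Omega$.

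Fix such $w,y,\mu$, and a root $\alpha^\vee$ of ${\bf H}_s$, so that $\langle y,\alpha^\vee\rangle\in\mathbb Z$. Put $k_i=\langle w^{-i}y,\alpha^\vee\rangle$ and $a_i=\langle w^{-i}\mu,\alpha^\vee\rangle$. These periodic sequences satisfy
$$k_{i+1}=qk_i-(q-1)a_{i+1},\qquad k_i=(q-1)\sum_{j\geq1}q^{-j}a_{i+j}.$$
So the $k_i$ are integers, congruent to each other modulo $q-1$. If $(a_i)$ is constant then so is $(k_i)$. Otherwise $|k_i|<\max_j|a_j|$, and under either hypothesis $(k_i)$ is again constant. Thus $\langle y,\alpha^\vee\rangle=\langle\ov y,\alpha^\vee\rangle$, where $\ov y$ is the mean of the $\langle w\rangle$-orbit of $y$.

As $w\ov y=\ov y$, the vector $\ov y$ defines a split subtorus of ${\bf S}_w^*$. Its centralizer in $H_s$ is a Levi subgroup $M$, and by the above the Weyl group of ${\bf M}$ is the stabilizer ${\bf W}_y$ of $y$. The condition on $(w,y)$ depends only on the coset $w{\bf W}_y$. This coset contributes to $\psi_s$ a positive multiple of the character Harish-Chandra induced from the Steinberg character of $M$. By Lemma \ref{pos}, $St\cdot\phi$ is a character.

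Finally, $f(w)$ is at least the number of fixed points of $w$ on $\Omega$. So $(St\cdot\phi,St)$, which is the mean of $f$ over ${\bf W}\gamma$, is at least $1$.
\end{proof}

\begin{corol}\label{upper}
The values in Theorem $\ref{main}$ are upper bounds for $c(G)$. For $q=2$ they are attained by characters of projective modules.
\end{corol}

\begin{proof}
Let $\beta$ be the Brauer character of the natural module, of dimension $27$ for $E_6(q)$. For $SU(n,q)$ take $St\cdot\beta$. For $Spin(2n+1,3)$ take $St\cdot\beta-St$; here $(St\cdot\beta,St)\geq1$ by \eqref{unif}, because of the zero weight. In the other cases apply Proposition \ref{exist} to the set of non-zero weights of the natural module. Then $\phi(g)$ differs from $\beta(g^{q-1})$ by a constant, so $\phi$ is not constant, and $\phi(1)=\phi(z)$ for $z\in Z(G)$. If $q=2$ then $\phi=\beta$, so $St\cdot\phi-St$ is projective.
\end{proof}

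\section{Groups $SL(n,q)$}\label{sl}

\subsection{Groups $SL(2,q)$ and their products}
View $C$ as a torus of $SL(2,q)$. For $0\neq x\in A$ let $\sigma_x=-R_C(x)$. This character of degree $q-1$ is cuspidal, and it is irreducible or, if $2x=0$, a sum of two distinct irreducible characters. Put $\beta_x=1+\sigma_x$ and $\beta_0=St$. If $x(-1)=1$ then $\beta_x$ is flat, and its quotient on $C$ is $[x]-1$.

By \eqref{unif}, a flat character $\chi$ of $SL(2,q)$ is a sum of $a$ copies of $St$, of $c_\chi-a$ trivial characters, and of some $\sigma_x$. The latter are $c_\chi-a$ in number, by degrees, and satisfy $x(-1)=1$. So $\chi$ is a sum of $c_\chi$ characters $\beta_x$. Therefore, by Lemma \ref{hc}, a flat character of a direct product $H_1\times SL(2,q)$ has the form $\sum\chi^x\otimes\beta_x$. Each $\chi^x$ is flat, being the coefficient of $St$ or of a constituent of $\sigma_x$.

Now let $\chi$ be a flat character of $SL(n,q)$ and $2k\leq n$. By induction, its Harish-Chandra restriction to $SL(2,q)^k$ is a sum of $c_\chi$ characters $\beta_{x_1}\otimes\cdots\otimes\beta_{x_k}$. We call these $(x_1,\ldots,x_k)$ the {\it rows} of $\chi$. Their entries are taken up to sign, and rows are counted with multiplicity. A row is {\it full} if no entry is $0$. We have
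\begin{equation}\label{rows}
\phi(t_1,\ldots,t_k)=\sum_{\rm rows}\ \prod_i\big([x_i](t_i)-1\big)\qquad(t_i\in C).
\end{equation}
The family of rows is $S_k$-invariant. The number of rows with support $I$ is the multiplicity in $\pi|_{S_2^k}$ of the linear character that is non-trivial exactly on the factors indexed by $I$. The rows with last entry $z$, after deleting that entry, are the rows of the flat character $\chi^z$ of $SL(n-2,q)$.

Let $n=2k$, and let $S\subset F_{q^n}^\times$ be the Coxeter torus. It contains $C$, as a conjugate of the diagonal of $C^k$. Let $N:S\to C$ be the norm map to $F_{q^2}$. For $0\neq x\in A$ the character $x\circ N$ restricts to $kx$ on $C$, and
\begin{equation}\label{cox}
|m(S,x\circ N)|\leq(\phi|_{C^k},(x,\ldots,x)).
\end{equation}
Indeed, here $H_s$ has type $A_{k-1}(q^2)$. By Corollary \ref{sign}(2) the left side is at most $m(S_0,\theta)$, where $S_0=E^k\cap SL(n,q)$ and $\theta$ extends $(x,\ldots,x)$. All extensions of $(x,\ldots,x)$ to $S_0$ are non-singular in the Levi subgroup $GL(2,q)^k\cap SL(n,q)$, so they have non-negative multiplicities. If $2x\neq0$, the right side of \eqref{cox} is the number of rows $(x,\ldots,x)$.

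\subsection{Groups $SL(4,q)$ and $SL(6,q)$}
Put $x*y=[x+y]+[x-y]$ if $x\neq\pm y$, and $x*y=2[2x]$ otherwise.

\begin{lemma}\label{sl4}
Let $\chi$ be a flat character of $SL(4,q)$ whose rows $(x,y)$ are all full or zero. Then $\sum x*y=\sum([x]+[y])$, both sums being over the full rows. In particular, no full row has the form $(x,x)$ with $2x=0$.
\end{lemma}

\begin{proof}
Let $D=\sum(x*y-[x]-[y])$. By \eqref{rows}, $D$ differs by a constant from $\phi|_C+\sum[2x]$, where the last sum is over the full rows $(x,x)$. A non-trivial character of $S$ is non-singular or of the form $x\circ N$. So \eqref{cox} shows that every non-trivial character of $C$ has non-negative multiplicity in $D$. The same is clear for the trivial character. As $D(1)=0$, we get $D=0$.
\end{proof}

\begin{lemma}\label{sl6}
Let $\chi$ be a flat character of $SL(6,q)$ with $\pi=a+a'\rho+b\cdot\sgn$. Then every full row $(x,y,z)$ satisfies $x\neq\pm y$ and $\pm x\pm y\pm z\neq0$. If $b>0$ then $b\geq30$.
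\end{lemma}

\begin{proof}
There are $b$ full rows, and every other row has at most one non-zero entry. So Lemma \ref{sl4} applies to $\chi^z$ for each $z\neq0$, and
\begin{equation}\label{bal}
\sum x*y=\sum([x]+[y]),
\end{equation}
where the sums are over the full rows $(x,y,z)$ with the given $z$.

Let $Z$ be the sum of $([x][y][z],1_C)$ over all full rows. Let $P$ be the number of full rows with $x=\pm y$, and $R$ the number of full rows $(x,x,x)$ with $3x=0$. Take the inner product of \eqref{bal} with $[z]$ and sum over $z$. Since $x*x=[x]^2-2+[2x]$, we obtain
\begin{equation}\label{one}
Z+2R\leq4P.
\end{equation}

Next we compute $(\phi|_C,1_C)$ in two ways. By \eqref{rows} it equals $Z-6P+\pi(w)$, where $w$ has cycle type $(2,2,2)$. It is also the sum of $m(S,\theta)$ over the $\theta$ trivial on $C$. The term $\theta=1$ is the value of $\pi$ at a $6$-cycle, and this equals $\pi(w)$ by the form of $\pi$. The non-singular terms are non-negative. The terms $x\circ N$ contribute at least $-2R$, by \eqref{cox}.

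The remaining $\theta$ factor through the norm to $F_{q^3}$. Let $S_1$ be the Coxeter torus of $SL(3,q)$. As in the proof of \eqref{cox}, $|m(S,\theta)|$ is at most the multiplicity in $\phi|_{S_1\times S_1}$ of a pair of non-trivial characters. Such pairs are non-singular in $SL(3,q)\times SL(3,q)$, and the sum of their multiplicities is
$$\pi(1)-2\pi((123))+\pi((123)(456))=0.$$
So these terms vanish, and $Z-6P\geq-2R$. Together with \eqref{one} this gives $P=0$ and $Z=0$, which is the first claim.

Let $b>0$. The full rows form $M=b/6$ unordered triples, and we have to show that $M\geq5$. Let $A_0\subseteq A$ be generated by their entries.

Suppose that $r\in\{2,3\}$ divides $|A_0|$. Choose $t\in C$ such that $x\mapsto x(t)$ has order $r$ on $A_0$. Let $u_i$ be the number of triples with exactly $i$ entries such that $x(t)\neq1$; then $u_1+u_2+u_3>0$. Evaluate \eqref{bal} at $t$ and sum over $z$, first with weight $1$ and then with weight $[z](t)$. For $r=2$ this gives $u_1=3u_3$ and $u_1+3u_3=2u_2$. For $r=3$ it gives $2u_1+u_2=3u_3$ and $4u_1+3u_3=4u_2$. So $u_1:u_2:u_3$ is $3:3:1$ or $3:6:4$, and $M\geq7$.

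Now let $|A_0|$ be prime to $6$. Call $\{x,y\}$ a {\it doubling} pair if $y=\pm2x$ or $x=\pm2y$. If all three pairs in a triple were doubling, the triple would be $\{x,2x,4x\}$ with $7x=0$, contrary to $Z=0$. So there is a triple $\{x,y,z\}$ in which $\{x,y\}$ is not doubling. Let $k$ be the number of triples containing $z$. Neither $x+y$ nor $x-y$ is $\pm x$ or $\pm y$, so by \eqref{bal} both occur in other triples containing $z$. If $k=2$, the other triple is $\{x+y,x-y,z\}$, and \eqref{bal} becomes $[2x]+[2y]=[x]+[y]$. This is impossible, so $k\geq3$.

Add up all the relations \eqref{bal}, counting each unordered pair once, and compare the coefficients of $[z]$. On the right we get $2k$. On the left we count the pairs $\{x',y'\}$ inside triples such that $x'\pm y'=\pm z$. In a triple containing $z$ only the pair $\{z,2z\}$ can be counted. In any other triple at most two pairs are counted. For otherwise the triple is $\{x',x'+z,x'-z\}$ with $2x'=\pm z$ or $3z=0$, and then two of its entries agree up to sign or $3$ divides $|A_0|$. Thus $2k\leq k+2(M-k)$, and $M\geq3k/2>4$.
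\end{proof}

\subsection{Groups of higher rank}

\begin{propo}\label{triv}
Let $n\geq6$, and let $\chi$ be a flat character of $SL(n,q)$ with $\pi=a+a'\rho+b\cdot\sgn$ and $b>0$. Then $b\geq\max(30,\lfloor n/2\rfloor!)$.
\end{propo}

\begin{proof}
Apply Lemma \ref{sl6} to the Harish-Chandra restriction to $SL(6,q)$. It gives $b\geq30$. It also shows that each of the $b$ full rows of length $k=\lfloor n/2\rfloor$ has distinct entries, so that $S_k$ permutes them freely.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}(1)$]
Let $c_\chi\leq n-2$. The stabilizer in $S_n$ of a constituent of $\phi|_T$ has index less than $n$, so it contains the alternating group. Hence that constituent is trivial and $\chi$ is flat. The non-linear irreducible characters of $S_n$ have degree at least $n-1$, so $\pi=a+b\cdot\sgn$. By Proposition \ref{triv}, $b=0$, and $\chi$ is a multiple of $St$. Now use Corollary \ref{upper}.
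\end{proof}

\begin{propo}\label{lin}
Let $n\geq9$, and let $\chi$ be a $p$-vanishing character of $SL(n,q)$ with $c_\chi\leq2n$.
\begin{itemize}
\item[(1)] $\pi$ is a sum of copies of $1$ and $\rho$.
\item[(2)] If $\eta\otimes\eta'$ is an irreducible constituent of the Harish-Chandra restriction of $\chi$ to $SL(2,q)\times SL(2,q)$, then $\eta=St$ or $\eta'=St$.
\end{itemize}
\end{propo}

\begin{proof}
A subgroup of $S_n$ of index at most $2n$ contains the alternating group of degree $n-1$ \cite[5.2B]{DiM}. So every constituent of $\phi|_T$ has the form $\mu(t_i)$, where $t_1,\ldots,t_n$ are the diagonal entries and $\mu\in\Irr F_q^\times$. For each $i$, those with $\mu\neq1$ have total multiplicity at most $2$. The irreducible characters of $S_n$ of degree at most $2n$ are $1$, $\sgn$, $\rho$ and $\rho\cdot\sgn$.

(1) Let $L$ be the Levi subgroup with blocks of sizes $1$ and $n-1$. Let $\chi'$ be the restriction to $SL(n-1,q)$ of the part of $\ov\chi_L$ fixed by $Z(L)$. Only $1$ and the $\mu(t_1)$ can be trivial on $Z(L)$. So $\chi'$ is flat, and its character $\pi'$ is $\pi|_{S_{n-1}}$ plus at most two linear characters. The flat character $(\chi')^0$ of $SL(n-3,q)$ corresponds to the $S_2$-fixed part of $\pi'$. This part involves only $1$, $\rho$ and $\sgn$, and the multiplicity of $\sgn$ is $(\pi,\rho\cdot\sgn)\leq2$. By Proposition \ref{triv} it is $0$. Now Proposition \ref{triv} applies to $\chi'$, and shows that $(\pi,\sgn)=0$.

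(2) Call the two factors $Y$ and $Y'$, and suppose that $\eta,\eta'\neq St$. Applying Lemma \ref{hc}(2),(3) to each factor in turn, we may assume that both are in the principal series. Let $\xi$ be a constituent of $\ov\chi_{YY'T}$ above $\eta\otimes\eta'$, and let $\theta$ be a constituent of $\ov\xi_T$. If $\theta=1$ then $\xi$ is trivial, contrary to (1). So $\theta=\mu(t_i)$ with $\mu\neq1$, and we may assume that $Y$ does not involve the coordinate $i$.

Take a Levi subgroup $L\supset Y$ with blocks of sizes $1,1,1,n-3$, one of which is $\{i\}$. No other constituent of $\phi|_T$ agrees with $\theta$ on $Z(L)$. So the $\theta|_{Z(L)}$-isotypic component of $\ov\chi_L$ has degree at most $2|L|_p$. By Theorem \ref{main}(1) it is a multiple of $St$ on $SL(n-3,q)$. Hence every constituent of $\ov\chi_{YT}$ in the series of $\theta$ restricts to $St$ on $Y$. This contradicts $\eta\neq St$.
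\end{proof}

\section{Groups $E_6(q)$}

\begin{proof}[Proof of Theorem $\ref{main}(2)$]
Let $\chi$ be a $p$-vanishing character of $G=E_6(q)$ with $c=c_\chi\leq25$. By Corollary \ref{upper}, it suffices to show that $\chi$ is a multiple of $St$. The derived group $W'\cong PSU(4,2)$ has no proper subgroup of index less than $27$. So it fixes every constituent of $\phi|_T$. As $W'$ is transitive on the roots, these constituents are trivial and $\chi$ is flat.

We use the notation and Fourier matrices of \cite[Ch.~13]{Ca}, and the character table of $W$ \cite{GP}. The unipotent part of $\chi$ is uniform, and it contains no $\xi_\lam$ with $\lam(1)>25$. There are three families with more than one element. Two of them have four elements, and there uniformity means that the multiplicity of the character from the $D_4$-series is the sum of those of the two $\xi_\lam$ with $\lam(1)=15$. In the family with eight elements, let $a,b$ be the multiplicities of the characters labelled $\varphi_{10,9},\varphi_{20,10}$. Uniformity means that $D_{4,r}$ has multiplicity $b$, and that $E_6[\theta]$ and $E_6[\theta^2]$ have multiplicity $a-b$. So $a\geq b$, and $c\leq25$ forces $b=0$. It follows that $f$ is a sum of functions from the table below and of their products with $\sgn$.
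$$\begin{array}{l|rrrrrcc}
 &1&A_1&2A_1&3A_1&4A_1&D_4(a_1)&E_6(a_1)\\\hline
g_0=\varphi_{1,0}&1&1&1&1&1&1&1\\
g_1=\varphi_{6,1}&6&4&2&0&-2&2&0\\
g_2=\varphi_{20,2}&20&10&4&2&4&0&-1\\
g_3=\varphi_{24,6}&24&4&0&4&8&0&0\\
g_4=\varphi_{30,3}-\varphi_{15,4}&15&5&-1&-3&-17&-1&0\\
g_5=\varphi_{30,3}-\varphi_{15,5}&15&5&3&1&-9&-5&0\\
g_6=\varphi_{80,7}+\varphi_{20,10}-\varphi_{90,8}&10&0&2&0&-6&2&-2
\end{array}$$

Let $w$ be of type $E_6(a_1)$. The group $\langle w\rangle$ of order $9$ acts freely on the non-trivial characters of $S_w/Z(G)$, and $Z(G)\subset T$ lies in the kernel of $\chi$. So $f(w)\equiv c\pmod 9$.

Let $w$ be of type $D_4(a_1)$, let $L\supset S_w$ be the Levi subgroup of type $D_4$, and put $S=S_w\cap L'$. In type $D_4$ a uniform combination of unipotent characters is determined by its principal series part. As $\chi$ is flat, it follows that $f(w)=(\phi|_S,1)$. The group $Z(L')$ lies in the kernel of $\ov\chi_L$, and $S/Z(L')$ has order prime to $6$. By \cite{Sp}, $C_W(w)$ acts on the $i$-eigenspace of $w$ as the complex reflection group $G_8$ of order $96$, in which the stabilizer of a non-zero vector has order $1$ or $4$. So its orbits on the non-trivial characters of $S/Z(L')$ have lengths divisible by $24$. Thus $f(w)\equiv c\pmod{24}$.

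Both classes lie in $W'$. By the second congruence, and since $c\leq25$, the non-linear part of $f$ is $0$, $g_3$, $g_1+g_5$ or $g_4+g_6$, up to multiplying summands by $\sgn$. The first congruence rules out $g_3$ and $g_1+g_5$. In the last case $c=25$ and $g_6\cdot\sgn=g_6$, so the values of $f$ at $1,A_1,\ldots,4A_1$ are
\begin{equation}\label{res}
(25,5,1,-3,-23)\quad\hbox{or}\quad(25,-5,1,3,-23).
\end{equation}

Let $r$ be the reflection in a root $\alpha$, and let $S_6$ be the Weyl group of the subsystem $A_5$ orthogonal to $\alpha$. We claim that $g(w)=f(w)-f(wr)$ is a character of $S_6$. The tori $S_w$ and $S_{wr}$ can be chosen to share a torus $S'$ of $SL(6,q)$, with cyclic quotients of orders $q-1$ and $q+1$. Computing $(\phi|_{S'},1)$ in both tori gives
$$f(w)+\sum_sf_s(w)=f(wr)+\sum_{s'}f_{s'}(w).$$
Here $s$ and $s'$ run over the non-identity elements of the split and the non-split form of the rank one subtorus of the dual group defined by $\alpha$. Their connected centralizers are of untwisted type $A_5$, or $A_5A_1$ for an involution. For each $s$, and for $s'$ of order $2$, the centralizer contains a split maximal torus. The corresponding terms vanish by Corollary \ref{sign}(2), as $\chi$ is flat. The other $f_{s'}$ are characters of $S_6$, and the claim follows.

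An involution of cycle type $(2,2)$ is a product of two of type $(2,2,2)$. Comparing their $(-1)$-eigenspaces gives $g(1)-g(2A_1)\leq2(g(1)-g(3A_1))$. For the values in \eqref{res} this reads $16\leq0$ or $32\leq8$, which is false.

Therefore $\pi=a+b\cdot\sgn$ with $b\leq25$. Lemma \ref{sl6}, applied to the Levi subgroup of type $A_5$, gives $b=0$.
\end{proof}

\section{Classical groups of small rank}\label{small}

In this section, apart from Lemma \ref{sp4}, $H$ is one of the groups
$$U(4,q),\ \ U(5,q),\ \ Sp(8,q),\ \ SO(9,q)\ (q\hbox{ odd}),\ \ SO^+(8,q),\ \ SO^-(10,q),$$
where $SO$ refers to the connected algebraic group. Then $H$ has a torus $C^N$, with $N=5$ for $U(5,q)$ and $SO^-(10,q)$, and $N=4$ otherwise. Put $Q=q^2$ if $H$ is unitary and $Q=q$ if not.

Consider the Levi subgroups $GL(k,Q)\times H_1$, where $H_1$ is a classical group of the same kind as $H$. We allow $k=1$, and also $k=2$ if $H$ is not unitary. A $p$-vanishing character $\chi$ is called {\it additive} if every irreducible constituent $\eta\otimes\eta'$ of its Harish-Chandra restriction to such a subgroup has $\eta=St$ or $\eta'=St$. Then
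$$\phi(gg')=\phi(g)+\phi(g')-\phi(1)\qquad(g\in GL(k,Q),\ g'\in H_1).$$
The torus $C^N$ lies in no proper Levi subgroup, but we show that the same rule holds on it.

\begin{propo}\label{add}
Let $\chi$ be additive. There is an integral combination $h$ of non-trivial characters of $C$ such that
$\phi(t_1,\ldots,t_N)=\phi(1)+\sum_i(h(t_i)-h(1))$ on $C^N$.
\end{propo}

\begin{proof}
Write $m(x)=m(C^N,x)$ for $x\in A^N$. This function is invariant under permutations of the coordinates. If $H$ is not unitary it is invariant under even sign changes, and for $Sp(8,q)$ and $SO(9,q)$ under all sign changes. We must show that $m(x)=0$ whenever $x$ has two or more non-zero coordinates.

The elements $(t,t,1,\ldots,1)$ form the subgroup $C$ of a torus $E$ of $GL(1,q^2)$ or $GL(2,q)$. For $0\neq x''\in A^{N-2}$ put $\kappa(x'')=(\phi|_{1\times C^{N-2}},x'')$. By additivity,
\begin{equation}\label{str}
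\sum_{x_1+x_2=y}m(x_1,x_2,x'')=\begin{cases}0&\hbox{if }y\neq0,\\ \kappa(x'')&\hbox{if }y=0.\end{cases}
\end{equation}
Take $x$ with $m(x)\neq0$ and with as many non-zero coordinates as possible, and suppose that there are at least two. If $x$ has a zero coordinate, we may write $x=(y,0,x'')$ with $y\neq0$ and $x''\neq0$. Then \eqref{str} reduces to $2m(x)=0$. So it suffices to prove that $m(x)=0$ when no coordinate of $x$ is zero.

\smallskip
{\it Step 1.} Let $x$ have at least three non-zero coordinates, and let $s$ correspond to $x$. Each non-zero value $a$ among the coordinates, taken up to sign if $H$ is not unitary, gives a factor $K_a$ of $H_s$. If $a$ occurs $k$ times then $K_a=U(k,q)$, unless $H$ is not unitary and $2a=0$. In that case $K_a$ is $Sp(2k,q)$ for $H=SO(9,q)$, and is otherwise orthogonal of dimension $2k$ and sign $(-1)^k$. We claim that if $\psi_s\neq0$, then each $K_a$ is a torus or $U(3,q)$, and $\psi_s$ is cuspidal on it.

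Suppose that $K_a$ is not a torus. Let $M$ be the Levi subgroup of $H_s$ obtained by splitting off from $K_a$ a factor $GL(1,q^2)$ if $K_a$ is unitary, and $GL(1,q)$ if not. Every torus of $M$ corresponds to a pair $(S_1\times S_2,\theta_1\otimes\theta_2)$ with $S_1\subseteq GL(k',Q)$ and $S_2\subseteq H_1$ as in the definition of additivity, and with $\theta_1,\theta_2\neq1$. So $f_s$ vanishes at these tori, and the Harish-Chandra restriction of $\psi_s$ to $M$ is zero by Corollary \ref{sign}(3). Every non-cuspidal unipotent character of $K_a$ has non-zero restriction to this Levi subgroup. So $\psi_s$ is cuspidal on $K_a$. Among the groups in question only $U(3,q)$, $Sp(4,q)$ and $SO^+(8,q)$ have a cuspidal unipotent character, and each has just one \cite[13.7]{Ca}. For the last two it is not uniform, whereas $\psi_s$ is. The claim follows.

\smallskip
{\it Step 2.} Let $H$ be unitary or orthogonal of even dimension. Let $x$ have at most one zero coordinate, and $m(x)\neq0$. By Step 1, either $x$ is non-singular and $m(x)>0$, or exactly one value $a$ is repeated and it occurs three times. In the second case $m(x)<0$, because the cuspidal unipotent character of $U(3,q)$ has multiplicity $-2$ in $\ep_{U(3,q)}\ep_{C^3}R_{C^3}(1)$.

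We use \eqref{str} with $y\neq0$ and with $x''$ free of zero coordinates. If $x''$ has a repeated value then all terms are non-positive, so all vanish. Every $x$ of the second kind occurs in such a sum after a permutation: take $x_1$ from the triple, and $x_2\neq-x_1$ from outside it, with $x_2=0$ if possible. The only exception is $(a,a,a,-a)$ for $H=U(4,q)$.

Next let $x$ be non-singular. We can order its coordinates so that $x''$ has no zero coordinate, $x_1+x_2\neq0$ and, for $U(4,q)$, also $x_3+x_4\neq0$. Then \eqref{str} has no negative term, so $m(x)=0$. Finally, $x''=(a,-a)$ and $y=2a$ dispose of the exception.

\smallskip
{\it Step 3.} Let $H=Sp(8,q)$ or $SO(9,q)$, and let $x$ have no zero coordinate. Suppose first that $x=(a,a,a,b)$ with $2a\neq0$ and $b\neq\pm a$. By additivity and Step 1,
$$\sum_{x_1}m(x_1,a,a,b)=m(F_q^\times\times C^3,\,1\otimes(a,a,b))=0.$$
By Step 1 again, only $x_1=\pm a$ can contribute, so $m(x)=0$. Thus $m(x)=0$ unless $x$ is non-singular.

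Let $x=(x_1,x_2,x'')$ be non-singular, and let $s$ correspond to $(0,0,x'')$. Then $H_s$ has type $B_2$. By additivity, $f_s$ takes the value $\kappa=\kappa(x'')$ at the two tori corresponding to the tori of $GL(2,q)$. For $y=0$, the terms of \eqref{str} with $x_1\neq0$ are singular, so $m(0,0,x'')=\kappa$ as well. By Corollary \ref{sign}(4), $f_s$ is constant. In particular $\sum_am(a,0,x'')=\kappa$, this sum being the value of $f_s$ at the torus $F_q^\times\times C$. Hence
$$\sum_{a,b\neq0}m(a,b,x'')=\kappa-2\kappa+\kappa=0.$$
All terms are non-negative, so $m(x)=0$.
\end{proof}

Let $h_0$ be the sum of the non-trivial constituents, with multiplicities, of the character $\phi|_{GL(1,Q)}$. Put $u=h_0(1)$ and $v=h(1)$. If $H$ is not unitary, then $W$ is generated by $S_4$ and an involution $\tau$, which changes the last sign, or the last two signs for $SO^+(8,q)$. In this case let $d$ and $e$ be the multiplicities of the eigenvalue $-1$ of a transposition and of $\tau$ in the representation affording $\pi$.

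\begin{propo}\label{num}
Let $\chi$ be additive.
\begin{itemize}
\item[(1)] If $H$ is unitary then $u=2v$ and $\pi$ is a multiple of $1_W$.
\item[(2)] If $H$ is not unitary then $d=v-u$ is even, $d/2\leq e\leq3d/2$, and $(u,v)\neq(1,1)$.
\item[(3)] If $H=SO(9,3)$ and $u=0$, then $v=0$.
\end{itemize}
\end{propo}

\begin{proof}
Put $c=\phi(1)$.

(1) Evaluating $\phi$ at $(t,t,1,\ldots,1)$ in two ways gives $h_0|_C-u=2(h-v)$. So $u-2v=(h_0|_C,1_C)\geq0$. By additivity and Proposition \ref{add},
$$f(2^i,1^{N-2i})=c-iu-(N-2i)v\qquad(i=0,1,2).$$
Lemma \ref{un}(1) now gives $u=2v$, and then shows that $f$ is constant. So $St$ is the only possible unipotent constituent of $\chi$.

(2) Write $\phi|_E=c+h_1-h_1(1)$, where $E\subset GL(2,q)$ and $h_1$ is a combination of non-trivial characters. Apply Corollary \ref{sign} to the Levi subgroup $GL(2,q)T$. A character of $E$ that is non-trivial on $C$ is non-singular, so it has non-negative multiplicity in $h_1$. Any other non-trivial character is $\mu$ composed with the norm, for some $1\neq\mu\in\Irr F_q^\times$. It does not occur, since by additivity $(\mu,\mu)$ does not occur on the split torus of $GL(2,q)$. As $h_1|_C-h_1(1)=2(h-v)$, we conclude that $h_1|_C=2h$. So $h$ is a character and $h_1(1)=2v$. The element $-1\in E$ lies in both $C$ and $F_q^\times$, so
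\begin{equation}\label{minus}
h(-1)-v=h_0(-1)-u.
\end{equation}

Replacing the split torus of $GL(2,q)$ by $E$ lowers $f$ by $2v-2u$. By Corollary \ref{sign}(2), $d=v-u$. For $Sp(8,q)$ and $SO(9,q)$, replacing one factor $F_q^\times$ of $T$ by $C$ gives $2e=v-u$. For $SO^+(8,q)$, replacing two factors gives $e=v-u$; this number is even, because $\tau$ is a product of two conjugate reflections. For $SO^-(10,q)$ take the Levi subgroup $GL(1,q)^2\times SO^-(6,q)$, of type ${}^2A_3$. Its tori labelled $(1^4)$ and $(2,1,1)$ come from $C^3$ and $E\times C$, and $f$ equals $c-2u-3v$ at both. The torus labelled $(2,2)$ is $T$, and the one labelled $(4)$ is the other torus of $GL(1,q)^3\times SO^-(4,q)$. So Lemma \ref{un}(2) applies, with the present $d$ and $e$.

Both $h$ and $h_0$ are invariant under inversion. If $u=v=1$, they are the characters of order $2$ of $C$ and of $F_q^\times$. These take opposite values at $-1$, contrary to \eqref{minus}.

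(3) By \eqref{minus} the constituents of $h$ are trivial at $-1$. As $|C|=4$, they all have order $2$. In the Levi subgroup $GL(1,3)^3\times SO(3,3)$, this character of $C$ corresponds to a central element of the dual group. By Corollary \ref{sign}(2) its multiplicity $v$ is at most that of the character of order $2$ in $h_0$, which is $0$.
\end{proof}

\begin{lemma}\label{sp4}
Let $q$ be odd and let $\nu\in\Irr F_q^\times$ have order $2$. There is no non-zero $p$-vanishing character of $Sp(4,q)$ whose Harish-Chandra restriction to $GL(2,q)$ is a multiple of $St\cdot(\nu\circ\det)$.
\end{lemma}

\begin{proof}
Let $\chi$ be such a character, so that $\phi|_T=c_\chi(\nu,\nu)$. Let $a\in A$ have order $2$. The element $s$ corresponding to $(\nu,\nu)$ has $H_s=SO^+(4,q)$. By hypothesis the character $f_s$ takes the value $c_\chi$ at the identity and at both reflections. So it is constant, and $m(C^2,(a,a))=c_\chi$. For $x\neq0,a$ the character $(a,x)$ is non-singular.

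In the Levi subgroup $Sp(2,q)\times GL(1,q)$, the second factor acts through $\nu$, and $-1\in Sp(2,q)$ acts as $\nu(-1)=-a(-1)$. The first fact gives $m(C\times F_q^\times,a\otimes1)=0$, whence $m(C^2,(a,0))=0$ by Corollary \ref{sign}(2). The second gives $(\phi|_{C\times1},a)=0$. But $(\phi|_{C\times1},a)=\sum_xm(C^2,(a,x))\geq c_\chi$.
\end{proof}

\section{$p$-vanishing characters in classical groups of high rank}

Let $G$ be a unitary, symplectic or spin group as in Theorem \ref{main}(3), but of any BN-pair rank $\ell\geq6$. Let $Q$ be as in Section \ref{small}. Put $\delta=1$ for $SU(2\ell+1,q)$ and $Spin^-(2\ell+2,q)$, and $\delta=0$ otherwise. The natural module is the orthogonal sum of $\ell$ hyperbolic planes and an anisotropic space. The action of $T$ on it gives coordinates $t_1,\ldots,t_\ell:T\to F_Q^\times$ and, if $\delta=1$, also $t_0:T\to C$.

Let $Y_{ij}\cong SL(2,Q)$ be the subgroup belonging to the root $\ep_i-\ep_j$. Let $G_{ij}$ be the subgroup acting trivially on the $i$th and $j$th planes; it is a group of the same kind as $G$, of rank $\ell-2$. Then $Y_{ij}\times G_{ij}=L'$ for a Levi subgroup $L$. Consider the following condition on a $p$-vanishing character $\chi$ of $G$.
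\begin{itemize}
\item[$(*)$] Every irreducible constituent $\eta\otimes\eta'$ of the Harish-Chandra restriction of $\chi$ to $Y_{12}\times G_{12}$ has $\eta=St$ or $\eta'=St$.
\end{itemize}
By conjugation, $(*)$ then holds for all $Y_{ij}\times G_{ij}$.

Let $H$ be the group from Section \ref{small} of the same kind as $G$ and with the same $\delta$. Let $j\in\{2,4\}$ be its BN-pair rank. The Levi subgroup $L$ of $G$ stabilizing the isotropic coordinate lines of the first $\ell-j\geq2$ planes acts on the orthogonal complement of these planes. The kernel $K$ of this action is the group of rational points of a connected central torus, so $L/K\cong H$. Let $\chi_H$ be the part of $\ov\chi_L$ fixed by $K$, viewed as a $p$-vanishing character of $H$. Its character $\pi$ is the restriction of that of $\chi$.

\begin{lemma}\label{desc}
Suppose that $\chi$ satisfies $(*)$. Then every constituent of $\phi|_T$ has the form $\mu\circ t_i$, and $\chi_H$ is additive. If $u,v$ are the numbers attached to $\chi_H$, then
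\begin{equation}\label{count}
c_\chi=\ell u+\delta v+\pi(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be a constituent of $\phi|_T$. Suppose that $\theta$ is non-trivial on some $W$-conjugate of $T\cap Y_{12}$, say on this group itself. By $(*)$ it is trivial on $T\cap G_{12}$, so $\theta=\mu_1(t_1)\mu_2(t_2)$. If $\mu_1,\mu_2\neq1$ then $\theta$ is non-trivial on both $T\cap Y_{13}$ and $T\cap Y_{24}\subset G_{13}$, contrary to $(*)$. So $\theta$ has the stated form.

The conjugates of $T\cap Y_{12}$ generate $\ker t_0$ if $\delta=1$. If $\delta=0$ they generate $T$, except for $Sp(2\ell,q)$ with $q$ odd, where they generate the kernel of $\nu(t_1\cdots t_\ell)$. Suppose that this last character occurs in $\phi|_T$. Take the Harish-Chandra restriction to $GL(1,q)^{\ell-2}\times Sp(4,q)$, and its component on which each $GL(1,q)$ acts through $\nu$. This is a non-zero $p$-vanishing character of $Sp(4,q)$. Only $(\nu,\nu)$ occurs on its split torus, and by $(*)$ its restriction to $Y_{\ell-1,\ell}$ is a multiple of $St$. This contradicts Lemma \ref{sp4}, and the first claim is proved.

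The constituents $\mu\circ t_i$ with $\mu\neq1$ that are trivial on $K$ are those with $i>\ell-j$ or $i=0$. Let $\eta\otimes\eta'$ be a constituent of the Harish-Chandra restriction of $\chi_H$ to $GL(k,Q)\times H_1$, with $\eta\neq St$. If $k=1$, let $i$ be the coordinate of $GL(1,Q)$ and put $Y=Y_{1i}$; then $T\cap Y$ acts non-trivially. If $k=2$, let $Y$ be the subgroup $Y_{ii'}$ belonging to $GL(2,q)$. Then $\eta|_Y\neq St$, as no constituent of $\phi|_T$ involves two coordinates. In both cases $(*)$ shows that the companion $G_{1i}$ or $G_{ii'}$ of $Y$ acts through its Steinberg character. This companion involves the second plane, so it has a Levi subgroup mapping onto $H_1$. Hence $\eta'=St$, and $\chi_H$ is additive.

Finally, the constituents $\mu\circ t_i$ with $\mu\neq1$ have total multiplicity $u$ for each $i\geq1$, and $v$ for $i=0$. This gives \eqref{count}.
\end{proof}

\begin{corol}\label{detect}
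If the Harish-Chandra restriction of $\chi$ to $Y_{12}$ is a multiple of $St$, then so is $\chi$.
\end{corol}

\begin{proof}
Condition $(*)$ holds, $u=0$, and transpositions lie in the kernel of $\pi$. By Proposition \ref{num}, $v=0$ and all simple reflections lie in the kernel of $\pi$. So $\chi$ is flat and is a multiple of $St$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{rest}$]
For $G=SL(\ell+1,q)$ use Theorem \ref{main}(1). For the other classical groups let $\chi$ not be a multiple of $St$. By Corollary \ref{detect}, neither is its Harish-Chandra restriction to $SL(\ell,Q)$, so $c_\chi\geq\ell-1$. For $E_7(q)$ and $E_8(q)$ let $c_\chi\leq25$. The restriction to $E_6(q)$ is a multiple of $St$ by Theorem \ref{main}(2). As all roots are conjugate, $\chi$ is flat and all reflections lie in the kernel of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}(3)$]
By Corollary \ref{upper} only the lower bounds remain. Let $\ell\geq9$, and let $\chi$ be $p$-vanishing and not a multiple of $St$. The asserted values of $c(G)$ are at most $2\ell+1$, so we may assume that $c_\chi\leq2\ell$.

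Apply Proposition \ref{lin} to the Harish-Chandra restriction of $\chi$ to $SL(\ell,Q)$. By its part (1), $\pi|_{S_\ell}$ is a sum of copies of $1$ and $\rho$. Write the restriction of $\chi$ to $Y_{12}\times G_{12}$ as $\sum\eta\otimes\chi_\eta$, and let $\eta\neq St$. By part (2), the restriction of $\chi_\eta$ to $Y_{34}$ is a multiple of $St$. By Corollary \ref{detect} for $G_{12}$, so is $\chi_\eta$. Thus $(*)$ holds, and Lemma \ref{desc} and Proposition \ref{num} apply.

Let $G=SU(n,q)$, so $n=2\ell+\delta$. Then $u=2v$ and $\pi$ is a multiple of $1_W$. As $\chi$ is not a multiple of $St$, we have $v\geq1$. By \eqref{count}, $c_\chi\geq nv\geq n$.

In the other cases $n=\ell+\delta$, and $d=v-u$ is the multiplicity of $\rho$ in $\pi|_{S_\ell}$. Suppose that $d=0$. Then $e=0$, so $\pi$ is a multiple of $1_W$ and $u=v\neq0$. By Proposition \ref{num}(2), $u\geq2$, and \eqref{count} gives $c_\chi\geq2n$.

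Suppose that $d>0$. As $d$ is even, $v\geq d\geq2$ and $\pi(1)\geq2\ell-2$. We show that the last inequality is strict. Otherwise $d=2$ and $\pi|_{S_\ell}=2\rho$, so the $S_\ell$-submodules of the module affording $\pi$ have dimension $0$, $\ell-1$ or $2\ell-2$. Decompose this module under the normal subgroup of sign changes. The orbits of $S_\ell$ on the characters of that subgroup have length $1$, $\ell$ or more than $2\ell$. An orbit of length $\ell$ would give a submodule of dimension $\ell$. So all characters that occur are $S_\ell$-invariant, and the eigenspaces of $\tau$ are $S_\ell$-submodules. But $1\leq e\leq3<\ell-1$ by Proposition \ref{num}(2), a contradiction.

Thus $\pi(1)\geq2\ell-1$, and \eqref{count} gives
$$c_\chi\geq\ell u+2\delta+2\ell-1=\ell u+2n-1\geq2n-1.$$
For $G=Spin(2n+1,3)$ we have $u\geq1$ by Proposition \ref{num}(3), so $c_\chi\geq2n$.
\end{proof}

\end{document}
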